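\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Normal fluid of a lightly doped bosonic Mott insulator: exact lobe edges and a bound on the transition temperatures of the one-component Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Bose-Hubbard model at large $U/t$, doped by a small amount $\delta$ away from an integer filling, remains a normal fluid down to temperatures of order $t|\delta|^{2/d}$. The result holds on the hypercubic lattice in every dimension $d$, with no cutoff on the occupation numbers. The pressure is analytic, the Gibbs state is translation invariant, its correlations decay exponentially, and the compressibility is $|\delta|/T$ up to controlled errors. This excludes, at strong coupling and small doping, the incompressible excitonic superfluid predicted below $T=t/2$. We also prove that the edges of the Mott lobes are given exactly by convergent series for the one-particle and one-hole energies, and that no incompressible phase exists at any positive temperature, whatever the coupling.
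\end{abstract}

\maketitle

Bose atoms in a deep optical lattice realize the Bose-Hubbard model \cite{fisher,jaksch}, and its Mott transition has been observed \cite{greiner}. When a Mott insulator is doped, the added particles or holes are expected to form a dilute Bose gas \cite{fisher}. For hopping $t$ and doping $\delta$, this gas becomes degenerate at a temperature of order $t|\delta|^{2/d}$. Whether some other order sets in above that temperature is a basic question about the phase diagram.

Yu \cite{yu} addressed this question with a slave fermion mean field theory. He predicted an incompressible excitonic superfluid (IESF) for $d>1$, large repulsion $U$ and small $\delta$. This phase breaks translation symmetry on the bonds, and its critical temperature is $t/2$ independently of $U$.

Existing theorems do not decide the matter. Expansions in the hopping apply at high temperature \cite{ueltschi,tong} or far from the edges of the Mott lobes \cite{bku,dff}. The closest result we know is due to Fern\'andez, Fr\"ohlich and Ueltschi \cite{ffu}, who allow at most two atoms per site. They prove analyticity for $2dt+Ct^2/U<\mu<U/4$ at low temperature, where the doping is exponentially small in $1/T$. They also locate the lower edge of the first lobe within $O(t(t/U)^{2/(d+2)})$. They leave open the unrestricted model and the sign of the correction to the edge, and suggest block diagonalization as a way to settle the sign. The full lobe boundary has recently been determined for the Gutzwiller functional \cite{farhat}. For dilute continuum gases, upper bounds on the condensation temperature are known with the expected leading constant \cite{su,nam}. Those bounds use an empty vacuum and a nonnegative pair potential. Holes in a Mott insulator move through a fluctuating vacuum, which induces many-body interactions of either sign.

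We call a point $(T,\mu)$ \emph{normal} if it has three properties. First, the pressure is real analytic there. Second, the Gibbs expectation of each monomial $O$ in the creation and annihilation operators has one and the same limit along all sequences of finite sets $\Lambda\uparrow\mathbb Z^d$, with open boundaries. The limit is therefore translation invariant. Third, any two monomials satisfy
\begin{equation}
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C'e^{-c\,{\rm dist}(O,O')/\lambda},\qquad \lambda=(1+t/T)^{1/2},
\label{cluster}
\end{equation}
with $C'$ independent of their positions.

Fix $d\ge1$ and an integer $m\ge1$. Write $\rho$ for the filling, $\delta=\rho-m$, $\kappa=\partial\rho/\partial\mu$ and $\beta=1/T$. Throughout, $c$ and $C$ denote small and large positive constants that depend only on $d$ and $m$. For $U\ge Ct$ we prove the following.

(i) There are numbers $\mu_\pm$, each equal to $U$ times a convergent power series in $t/U$, with
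\begin{equation}
\mu_-=(m-1)U+2dmt+O(t^2/U),\qquad \mu_+=mU-2d(m+1)t+O(t^2/U).
\label{edges}
\end{equation}
For $\mu_-<\mu<\mu_+$, every ground state has filling exactly $m$. For $\mu\notin[\mu_-,\mu_+]$, the ground state filling of large cubes stays away from $m$.

(ii) Every point with $0<T\le cU$ and $|\delta|\le c\lambda^{-d}$ is normal. So is every point with $0<T\le cU$ and $\mu_-+CT\le\mu\le\mu_+-CT$.

(iii) At these points
\begin{equation}
\bigl|T\kappa-|\delta|\bigr|\le C\bigl(\lambda^d\delta^2+\lambda^{-d}e^{-\beta U/4}\bigr).
\label{kappa}
\end{equation}
Moreover, $\rho$ is strictly increasing in $\mu$ for all $t,U,T>0$, with no condition on $U/t$.

The proof has three stages. We first dress the vacuum and the single carriers exactly. We then show that the dressed carriers do not bind. Finally we expand in blocks whose side is a multiple of the thermal length $\lambda$. A path expansion controls these blocks only at much higher temperatures, and we carry its estimate down to $T$ by analyticity in $\beta$.

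The Hamiltonian on a finite set $\Lambda\subset\mathbb Z^d$ is
\begin{equation}
H_\Lambda=V+\frac U2\sum_x n_x(n_x-1),\qquad V=-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x),
\end{equation}
and $N=\sum_x n_x$. We label configurations by $\sigma_x=\pm(n_x-m)$. The upper sign is used near $\mu_+$ and the lower sign near $\mu_-$. Accordingly we put $J=(m+1)t$ or $J=mt$. Define
\begin{equation}
Q=\sum_x\sigma_x,\qquad |\sigma|_X=\sum_{x\in X}|\sigma_x|,\qquad w_X=\sum_{x\in X}\frac{\sigma_x(\sigma_x-1)}2,\qquad H_0=Uw,
\end{equation}
where an omitted subscript means all sites. Note that $|\sigma|\le Q+2w$. Each sector of fixed $Q$ has finite dimension. Let $\Omega$ be the configuration $\sigma=0$, and let $e_x$ equal $1$ at $x$ and $0$ elsewhere.

To dress these states we use a local Schrieffer-Wolff transformation in the spirit of \cite{dffr}. Convergent constructions of the ground state and of one-quasiparticle states are known \cite{dk,yarotsky,dfp}. We need a single many-body unitary that decouples both, so we give the construction.

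For an operator $O$ on the sites $X$, let $\|O\|$ be the least number such that the absolute sums of row $\sigma$ and of column $\sigma$ are at most $\|O\|(1+|\sigma|_X)$, for every $\sigma$. Enlarging $X$ does not increase this norm. The hopping on one bond has norm at most $Ct$. We often use the Schur bound: a real symmetric matrix and its negative are both bounded above by the diagonal matrix of its absolute row sums.

A \emph{local series} is a translation invariant sum $\sum_{k\ge1}s^kK_k$, $K_k=\sum_XK_{k,X}$, of real terms that conserve $Q$. The label $X$ is a connected set of at most $k+1$ sites, outside which the term acts trivially. We write $\|K_k\|$ for the sum of $\|K_{k,X}\|$ over one $X$ from each translation class. A commutator of overlapping terms is labeled by the union of their labels. Identities between such series then hold in each $\Lambda$ if we keep the terms with $X\subset\Lambda$.

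We make two transformations, $p=0$ and $p=1$. A configuration with $Q=p$ is \emph{low} if $w=0$ and \emph{high} otherwise. Thus the low configurations are $\Omega$ for $p=0$ and the $e_x$ for $p=1$. The input is $K(s)=H_0+\sum s^kK_k$, where the sum is a local series with symmetric terms. For $p=1$ we assume that each term annihilates $\Omega$. We seek an antisymmetric local series $A$, and define $W$ by $s\,\partial_sW=AW$, $W(0)=1$. Write
$$WKW^{-1}=H_0+\sum_k s^k\Phi_k,\qquad W(s\,\partial_sK)W^{-1}=\sum_k s^kD_k.$$
Differentiation gives
\begin{equation}
k\Phi_k=[A_k,H_0]+G_k,\qquad G_k=D_k+\sum_{i+l=k}[A_i,\Phi_l],
\label{rec}
\end{equation}
and $G_k$ involves only the $A_i$ with $i<k$.

For low $\omega$ and high $\sigma$, let $M=M_{\sigma\omega}$ be $|\sigma\rangle\langle\omega|$ on the union of their supports and the identity elsewhere. Then $[H_0,M]=Uw(\sigma)M$. For low $\omega'$ we have $M\omega'=\delta_{\omega\omega'}\sigma$ and $M^\dagger\omega'=0$. We choose
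\begin{equation}
A_{k,X}=\sum_{\sigma,\omega}\frac{\langle\sigma|G_{k,X}|\omega\rangle}{Uw(\sigma)}(M_{\sigma\omega}-M^\dagger_{\sigma\omega}),\qquad
\alpha_k=\frac1U\sum_{[X]}\sum_{\sigma,\omega}|\langle\sigma|G_{k,X}|\omega\rangle|,
\end{equation}
where $\sigma,\omega$ are supported in $X$ and $[X]$ runs over translation classes. By (\ref{rec}), each $\Phi_{k,X}$ preserves the span of the low configurations. For $p=1$ it also annihilates $\Omega$, because $M$, $M^\dagger$ and the input terms do.

We now prove convergence. Let $O$ have label $Y$, and put $j=|\sigma|_Y+|\omega|_Y$. The operator $M$ changes $|\cdot|_Y$ by at most $j$, and commutes with $O$ if $j=0$. Hence $\|[M,O]\|\le3j\|O\|$, and the same holds for $M^\dagger$. The sum of $j$ over all translates of $M$ is $|Y|(|\sigma|+|\omega|)\le4w(\sigma)|Y|$. Summing the norms of all the resulting terms, we get
\begin{equation}
\|[A_i,O]\|\le24\alpha_i|Y|\,\|O\|.
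\label{comm}
\end{equation}

Suppose $|Y|\le l+1$ and write $WOW^{-1}=\sum s^nO_n$, so that $nO_n=\sum_i[A_i,O_{n-i}]$. The labels in $O_n$ have at most $l+1+n$ sites. For $R>0$, the numbers $y_n=(l+1+n)R^n\|O_n\|$ obey
$$y_n\le\Bigl(1+\frac{l+1}n\Bigr)\sum_{i=1}^n24\alpha_iR^iy_{n-i}.$$
In a term obtained by $j$ iterations, the prefactors multiply to at most $\binom{l+1+j}{j}$. Summing the binomial series gives
\begin{equation}
\sum_{n\le n_0}y_n\le(l+1)2^{l+2}\|O\|\qquad\text{if}\quad\sum_{i\le n_0}\alpha_iR^i\le\frac1{48}.
\label{dress}
\end{equation}

To bound $\alpha_k$ we need the action of the commutators in (\ref{rec}) on low configurations. There $[M-M^\dagger,\Phi_{l,Y}]\omega'=M\Phi_{l,Y}\omega'-\Phi_{l,Y}M\omega'$. Summed over $\omega'$, the $\ell^1$ norms of the two terms are at most $2\|\Phi_{l,Y}\|$ and $(1+|\sigma|_Y)\|\Phi_{l,Y}\|$. We sum over the translates that meet $Y$, as before. For $D_k$ we use that a label contains at most $k+1$ low configurations. Together with (\ref{rec}) and (\ref{comm}), this yields
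\begin{eqnarray}
U\alpha_k&\le&2(k+1)\|D_k\|+16\sum_{i+l=k}\alpha_i(l+1)\|\Phi_l\|,\nonumber\\
k\|\Phi_k\|&\le&2U\alpha_k+\|D_k\|+24\sum_{i+l=k}\alpha_i(l+1)\|\Phi_l\|.
\label{two}
\end{eqnarray}
Put $B=\sum_l(4R)^l\|K_l\|$ and $\Xi_n=\sum_{k\le n}R^k(U\alpha_k+k\|\Phi_k\|)$. If $\Xi_n\le U/48$, then (\ref{dress}) gives $\sum_{k\le n+1}kR^k\|D_k\|\le CB$. Hence $\Xi_{n+1}\le CB+C\Xi_n^2/U$ by (\ref{two}). Induction shows that $\Xi_\infty\le CB\le U/48$ whenever $B\le cU$.

We apply step $0$ to $H_0+sV$ with $R=4R_1$, where $R_1=cU/t$. From each resulting term we subtract its eigenvalue on $\Omega$. We apply step $1$ to what remains, with $R=R_1$. In both steps $B\le CR_1t$. Now set $s=1$. From here on, $W$ is the product of the two orthogonal transformations in $\Lambda$, and $\Phi_{k,X}$ are the final terms. They are proportional to $t^k/U^{k-1}$ and satisfy
\begin{equation}
\|\Phi_k\|\le Ct\,(Ct/U)^{k-1}.
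\label{decay}
\end{equation}
By two applications of (\ref{dress}), $Wa_xW^{-1}$ and its adjoint are sums of terms of orders $k\ge0$. Their labels are connected, contain $x$, and have at most $k+1$ sites. Their norms, weighted by $e^k$, sum to at most $C$.

Let $E_\Lambda$ be the sum of the subtracted constants with labels in $\Lambda$. The energy of a carrier at zero momentum is
\begin{equation}
\epsilon=\sum_k\sum_{X\ni0}\sum_{y\in X}\langle e_y|\Phi_{k,X}|e_0\rangle=-2dJ+O(t^2/U).
\end{equation}
We define $\mu_+=mU+\epsilon$ for the upper sign and $\mu_-=(m-1)U-\epsilon$ for the lower sign, which gives (\ref{edges}). With $g=\pm(\mu_\pm-\mu)$ and ${\cal H}_\Lambda=H_0+V-E_\Lambda-\epsilon Q$, we have
\begin{eqnarray}
H_\Lambda-\mu N&=&{\cal H}_\Lambda+gQ+E_\Lambda+[Um(m-1)/2-\mu m]\,|\Lambda|,\label{shift}\\
W{\cal H}_\Lambda W^{-1}&=&H_0+\sum_k\sum_{X\subset\Lambda}\Phi_{k,X}-\epsilon Q.\label{dressed}
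\end{eqnarray}

We next show that the carriers do not bind. Let $P_{xy}$ exchange the states of sites $x$ and $y$. Let $\nu_x$ and $\chi_x$ be the indicators of $\sigma_x=1$ and of $\sigma_x\ne0$. Let $\partial_x$ be the number of neighbors of $x$ outside $\Lambda$. Define
$$L_X=\sum_{\langle xy\rangle\subset X}(1-P_{xy}),\qquad \Pi_X=\sum_{\langle xy\rangle\subset X}\nu_x\nu_y,\qquad L=L_\Lambda+\sum_x\partial_x\chi_x.$$
We claim that
\begin{equation}
\frac J2L+\frac78Uw\ \le\ W{\cal H}_\Lambda W^{-1}\ \le\ 2JL+3J\Pi_\Lambda+2Uw.
\label{form}
\end{equation}

For $h=\Phi_{k,X}$ put $h_{xy}=\langle e_x|h|e_y\rangle$ and $\epsilon_h(x)=\sum_yh_{xy}$. The operator
\begin{equation}
h^\flat=\sum_{x\in X}\epsilon_h(x)\nu_x-\sum_{\{x,y\}\subset X}h_{xy}(1-P_{xy})
\end{equation}
acts on $\Omega$ and on each $e_x$ exactly as $h$ does, and $\|h^\flat\|\le C|X|\|h\|$. Every other configuration in $X$ satisfies $1+|\sigma|_X\le C(\sum_{x\ne y}\nu_x\nu_y+w_X)$. The Schur bound therefore gives
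$$\pm(h-h^\flat)\le C|X|\,\|h\|\Bigl(\sum_{x\ne y\in X}\nu_x\nu_y+w_X\Bigr).$$
Along a path in $X$, $P_{xy}$ is a product of at most $2|X|$ bond exchanges, each used at most twice. The triangle and Cauchy-Schwarz inequalities then give $1-P_{xy}\le4|X|L_X$. Exchanging $y$ with a neighbor $x'\in X$ of $x$ gives $\nu_x\nu_y\le2\nu_x\nu_{x'}+16|X|L_X$. Hence
\begin{equation}
\pm\Bigl(h-\sum_x\epsilon_h(x)\nu_x\Bigr)\le C|X|^4\|h\|(L_X+\Pi_X+w_X).
\label{higher}
\end{equation}
By (\ref{decay}), the right sides for $k\ge2$ sum to at most $C(t^2/U)(L+\Pi_\Lambda+w)$.

For $k=1$ and $X=\{x,y\}$, the term $h$ has the matrix elements of $V$ between configurations with values in $\{0,1\}$. Thus
\begin{equation}
h=-J(\nu_x+\nu_y)+J(1-P_{xy})+2J\nu_x\nu_y+h',
\end{equation}
where $h'$ vanishes between such configurations and annihilates $\Omega$, $e_x$ and $e_y$. Since $\|h'\|\le Ct$, the Cauchy-Schwarz and Schur bounds give $\pm h'\le\frac J2\nu_x\nu_y+Ctw_X$.

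It remains to add the terms $\epsilon_h(x)\nu_x$ and $-\epsilon Q$. If all labels containing $x\in\Lambda$ were present, the sum would be $\epsilon(\sum_x\nu_x-Q)$, of modulus at most $Ctw$. The absence of the bonds that leave $\Lambda$ adds $J\sum_x\partial_x\nu_x$, which differs from $J\sum_x\partial_x\chi_x$ by at most $Ctw$. In an absent label $X$ of order $k\ge2$, each $x\in X\cap\Lambda$ is joined inside $X\cap\Lambda$ to a site $x'$ with $\partial_{x'}\ge1$. So $\nu_x\le2\nu_{x'}+16|X|L_{X\cap\Lambda}$, and these labels contribute at most $C(t^2/U)L$. Altogether, (\ref{dressed}) equals $Uw+JL+2J\Pi_\Lambda$ up to an error bounded on both sides by
$$\tfrac J2\Pi_\Lambda+Ctw+C(t^2/U)(L+\Pi_\Lambda+w).$$
This proves (\ref{form}) for $U\ge Ct$.

Statement (i) now follows. We have ${\cal H}_\Lambda\ge0$ and ${\cal H}_\Lambda W^{-1}\Omega=0$. If $g>0$, no ground state of (\ref{shift}) has $Q>0$. Using both signs, we get $N=m|\Lambda|$ for $\mu_-<\mu<\mu_+$.

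For the converse, pack a large cube $\Lambda$ with $cn^{-d}|\Lambda|$ mutually nonadjacent cubes of side $n$. Let each be empty or hold one carrier in its lowest Dirichlet mode. These states are orthonormal and have $w=\Pi_\Lambda=0$. By (\ref{form}), the expectation of (\ref{dressed}) in them is at most $Ct/n^2$ per carrier. If $g<0$, choose $n$ with $Ct/n^2<|g|/2$ and fill every cube. The lowest eigenvalue of ${\cal H}_\Lambda+gQ$ is then at most $-c|g|n^{-d}|\Lambda|$. Since ${\cal H}_\Lambda\ge0$, every ground state has $Q\ge cn^{-d}|\Lambda|$. This proves (i).

We turn to positive temperature. Let $Z_\Lambda(\beta,z)={\rm Tr}\,z^Qe^{-\beta{\cal H}_\Lambda}$. The physical fugacity is $z=e^{-\beta g}$. The states just constructed, with $n=\lceil\lambda\rceil$, and the Peierls inequality give
\begin{equation}
\ln Z_\Lambda(\beta,z)\ge cz\lambda^{-d}|\Lambda|\qquad(0<z\le1)
\label{lower}
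\end{equation}
for large cubes. We also need an upper bound for every $\Lambda$. For $b,\zeta>0$, it reads
\begin{equation}
Z_\Lambda(b,\zeta)\le2\exp\bigl[Cu|\Lambda|(1+bt)^{-d/2}\bigr]\qquad\text{if}\quad u\equiv\zeta+\zeta^{-1}e^{-7bU/8}\le\frac1{32}.
\label{upper}
\end{equation}

To prove (\ref{upper}), use the lower bound (\ref{form}) in each sector. The operator $L$ commutes with $w$. It generates random stirring on $\mathbb Z^d$ \cite{toth}, killed when the support leaves $\Lambda$. Put $\tau=bJ/2$. If $\sigma$ has support $Y$, then $\langle\sigma|e^{-\tau L}|\sigma\rangle$ is at most the probability that the symmetric exclusion process started from $Y$ occupies $Y$ at time $\tau$. Liggett's inequality \cite{liggett} states that, from a deterministic start, the probability that given sites are all occupied is at most the product of their occupation probabilities. Hence
$$\langle\sigma|e^{-\tau L}|\sigma\rangle\le\prod_{x\in Y}\sum_{y\in Y}p_\tau(x,y),$$
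where $p_\tau$ is the kernel of the simple random walk. The sum of $\zeta^{j}e^{-7bUj(j-1)/16}$ over $j\ne0$ is at most $2u$. Therefore
\begin{equation}
Z_\Lambda(b,\zeta)\le\sum_n\frac{(2u)^n}{n!}\sum_\phi\sum_{x_1,\dots,x_n\in\Lambda}\prod_{i=1}^np_\tau(x_i,x_{\phi(i)}),
\end{equation}
where $\phi$ runs over all maps of $\{1,\dots,n\}$ into itself.

Summing from the leaves inward, each point off the cycles of $\phi$ contributes at most $1$. Each cycle contributes at most $\Theta=|\Lambda|p_\tau(0,0)\le C|\Lambda|(1+bt)^{-d/2}$. The permutations of $k$ given cyclic points contribute at most $\Theta(\Theta+1)\cdots(\Theta+k-1)$. So the sum over $\phi$ is at most $\sum_k\binom nk(\Theta+n)^kn^{n-k}=(\Theta+2n)^n$. Using $y^n/n!\le(8u)^{-n}e^{8uy}$, we obtain $Z_\Lambda\le e^{8u\Theta}\sum_n(e^{16u}/4)^n\le2e^{8u\Theta}$. This is (\ref{upper}).

We now set up the block expansion. Fix the physical inverse temperature, call it $\bar\beta$, and let $\lambda$ be its thermal length. Let $\gamma$ be a large constant. Until it is fixed below, $c$ and $C$ do not depend on it. Assume $\bar\beta U\ge40\gamma^2$, and divide $\mathbb Z^d$ into cubic blocks of side $\ell=\lceil\gamma\lambda\rceil$. For a set $S$ of blocks that meet $\Lambda$, let $\Lambda_S$ be the part of $\Lambda$ they cover.

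Let $O$ be a monomial of degree $r$, and let $S_O$ be the set of blocks containing its sites. We allow $O=1$, with $S_O$ empty. For $S\supset S_O$ define
\begin{equation}
F^O_q(S,\beta)=\sum_{S_O\subset S'\subset S}(-1)^{|S\setminus S'|}\,{\rm Tr}_{Q=q}\bigl(Oe^{-\beta{\cal H}_{\Lambda_{S'}}}\bigr),\qquad F^O(S)=\sum_qz^qF^O_q(S,\beta).
\label{mobius}
\end{equation}
Each $F_q^O$ is an entire function of $\beta$. Our main estimate is that, for large $\gamma$ and some $z_0(\gamma)>0$,
\begin{equation}
|F^O(S)|\le C_Oe^{-c\gamma|S|}\qquad\text{if}\quad|\beta-\bar\beta|\le\frac{\bar\beta}{100},\quad e^{-3\bar\beta U/4}\le|z|\le z_0.
\label{main}
\end{equation}
Here $C_O$ may depend on $r$ and $\ell$, and $C_O=1$ for $O=1$. In the proof we take $S$ nonempty and write $b={\rm Re}\,\beta$.

A first bound comes from (\ref{upper}). Configurations in $\Lambda_S$ have $|\sigma|\le2m\ell^d|S|+|Q|$. So the operator norm of $O$ on the sector $q$ grows polynomially in $|S|$ and $|q|$, and is at most $C_O2^{|S|+|q|}$. Estimating each term of (\ref{mobius}) separately, we get
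\begin{equation}
|F_q^O|\le C_O\,8^{|S|}2^{|q|}\zeta^{-q}\exp\bigl[Cu\ell^d(1+bt)^{-d/2}|S|\bigr]
\label{apriori}
\end{equation}
for every $\zeta$ with $u\le1/32$.

A second bound expresses that a few carriers cannot visit many blocks in a short imaginary time. There is $\eta\in(0,1)$, depending only on $d$ and $m$, such that for large $\ell$
\begin{equation}
|F_q^O|\le C_Oe^{-c\ell|S|}\qquad\text{if}\quad|q|\le\eta|S|,\quad bU\ge2\ell,\quad|\beta|\le2b,\quad|\beta|t\le3\ell.
\label{short}
\end{equation}

To prove (\ref{short}), conjugate each trace in (\ref{mobius}) by $W$. Expand the exponential of (\ref{dressed}) in a Dyson series about $H_0-\epsilon Q$, and expand the $r$ dressed factors of $O$. This gives an absolutely convergent sum over closed histories of configurations. The \emph{range} of a history is the union of its labels and of the supports of its configurations. Its weight is the same for all $S'$ such that $\Lambda_{S'}$ contains the range. Hence only histories whose range meets every block of $S$ survive in (\ref{mobius}).

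Consider such a history, of total order $k$. Let $\sigma$ be a configuration of its Dyson part with the least value $w_*$ of $w$. The range is the union of the labels and the support of $\sigma$, so it has at most $|\sigma|+2k+r$ sites. Each connected component of the range contains a site of $O$ or meets the support of $\sigma$. Indeed, the $\Phi_{k,X}$ annihilate the vacuum, so any other component would stay in the vacuum and carry no label. A connected set of $n$ sites meets at most $C(1+n/\ell)$ blocks. Thus $|S|\le C(r+|\sigma|+k/\ell)$. Since $|\sigma|\le q+2w_*$, we conclude that
\begin{equation}
k+\ell w_*\ge\ell\,(c|S|-r-|q|).
\label{geom}
\end{equation}

We take absolute values and multiply each term of order $i$ by $e^i$, which extracts a factor $e^{-k}$. Half of $H_0$ supplies a factor $e^{-bUw_*/2}\le e^{-\ell w_*}$. Resumming the histories gives
$$|F_q^O|\le e^{-\ell(c|S|-r-|q|)+|\beta\epsilon q|}\;{\rm Tr}_{Q=q}\bigl(\hat O\,e^{-bH_0/2+|\beta|\hat\Phi}\bigr).$$
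The hats denote these entrywise majorants on $\Lambda_S$. The operator norm of $\hat O$ on the sector is again at most $C_O2^{|S|+|q|}$. Each term of $\hat\Phi$ annihilates the vacuum on its label, so (\ref{decay}) and the Schur bound give $\hat\Phi\le Ct|\sigma|\le Ct(|q|+2w)$. The exponent is therefore at most $C\ell|q|-\ell w/2$. Inserting the weight $\ell^{-dQ}$, we find
$${\rm Tr}_{Q=q}\,e^{-\ell w/2}\le\ell^{d|q|}\Bigl(\sum_{j\in\mathbb Z}\ell^{-dj}e^{-\ell j(j-1)/4}\Bigr)^{\ell^d|S|}\le\ell^{d|q|}e^{C|S|}.$$
Hence $|F_q^O|\le C_O\exp(-c\ell|S|+C\ell|q|+C|S|)$, which proves (\ref{short}).

We now pass from short imaginary times to $\bar\beta$. Complex interpolation is a known route to Gaussian bounds on one-particle heat kernels \cite{cs}. Here we apply it to the many-body weights (\ref{mobius}). Let $|q|\le\eta|S|$ and $\beta_0=\ell/t$. We show that
\begin{equation}
|F_q^O(S,\beta)|\le C_Oe^{-c\gamma|S|}\qquad\text{for}\quad|\beta-\bar\beta|\le\bar\beta/100.
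\label{few}
\end{equation}
If $\bar\beta\le2\beta_0$, then (\ref{short}) applies directly, because $\bar\beta U\ge40\gamma^2$ implies $bU\ge2\ell$.

If $\bar\beta>2\beta_0$, then $\gamma^2\le\ell^2/(\bar\beta t)\le8\gamma^2$. Consider the circle $\beta(\theta)=\bar\beta-(\bar\beta-\beta_0)e^{i\theta}$. On it, $b\ge\beta_0$ and $b\ge\bar\beta(1-\cos\theta)/2$. In (\ref{apriori}) choose $\zeta=\frac1{100}\min\{1,(bt/\ell^2)^{d/2}\}$. Since $bt\ge\ell$, we have $u\le2\zeta$ for large $\ell$. On the whole circle, therefore,
\begin{equation}
\ln\frac{|F_q^O|}{C_O}\le C|S|\ln\frac{16\gamma^2}{1-\cos\theta}.
\label{circle}
\end{equation}
The right side is positive and integrable in $\theta$. On the arc $|\theta|\le\beta_0/\bar\beta$ we have $|\beta(\theta)-\beta_0|\le\beta_0$, so the stronger bound (\ref{short}) holds there. The function $\ln|F_q^O|$ is subharmonic. For $|\beta-\bar\beta|\le\bar\beta/100$, the Poisson kernel of the circle lies between $1/2$ and $2$. Hence
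\begin{equation}
\ln\frac{|F_q^O(S,\beta)|}{C_O}\le-c\,\frac{\beta_0}{\bar\beta}\,\ell|S|+C|S|\ln\gamma\le-(c\gamma^2-C\ln\gamma)|S|.
\end{equation}
This proves (\ref{few}) for large $\gamma$. The arc shrinks as $T\to0$, but the gain on it grows at the same rate. This is why the estimate is uniform in $T$.

It remains to sum over $q$. For $|\beta-\bar\beta|\le\bar\beta/100$, use (\ref{apriori}) with $\zeta=\gamma^{-d}/100$ if $q\ge0$, and with $\zeta=e^{-0.81\bar\beta U}$ if $q<0$. In both cases $u\le\gamma^{-d}/50$ for large $\gamma$, so
\begin{equation}
|F_q^O|\le C_Oe^{C|S|}\times
\begin{cases}(200\gamma^d)^q,&q\ge0,\\ e^{-0.8\bar\beta U|q|},&q<0.\end{cases}
\label{many}
\end{equation}
Take $z_0=e^{-\gamma}/(200\gamma^d)$. By (\ref{many}), the terms with $|q|>\eta|S|$ sum to at most $4C_Oe^{(C-\eta\gamma)|S|}$. For $0\le q\le\eta|S|$ we use (\ref{few}). For $-\eta|S|\le q<0$ we take the geometric mean of (\ref{few}) and (\ref{many}) with weights $1/32$ and $31/32$. It gives $|z^qF_q^O|\le C_Oe^{(C-c\gamma)|S|}e^{-\bar\beta U|q|/40}$. Adding the three parts proves (\ref{main}).

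We can now determine the thermodynamics. Call a face-connected set of blocks a polymer. Two polymers are incompatible if they overlap or share a face. Inverting (\ref{mobius}) gives
$${\rm Tr}\,Oz^Qe^{-\beta{\cal H}_\Lambda}=\sum_{S\supset S_O}F^O(S).$$
All labels are connected, so $E_{\Lambda_S}$ and ${\cal H}_{\Lambda_S}$ are additive over the components of $S$. Thus $F^O(S)$ factorizes over them, and $Z_\Lambda$ is the partition function of a gas of compatible polymers with weights $F^1$.

We fix $\gamma$ so large that (\ref{main}) holds and that $\sum|F^1(S')|e^{2|S'|}\le|S|$, where the sum runs over the polymers $S'$ incompatible with $S$. The Koteck\'y-Preiss theorem \cite{kp} then states that $Z_\Lambda\ne0$ and that $\ln Z_\Lambda$ is an absolutely convergent sum over clusters of polymers. It also states that the clusters incompatible with $S$, each weighted by the exponential of its total size, have absolute sum at most $|S|$. Consequently $f=\lim|\Lambda|^{-1}\ln Z_\Lambda$, taken along cubes, is analytic in $(\beta,z)$ inside the domain (\ref{main}). It satisfies $|f|\le\lambda^{-d}$ there.

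For expectations we obtain
\begin{equation}
\langle O\rangle_\Lambda=\sum_SF^O(S)\,e^{-\Psi_\Lambda(S)}.
\label{expect}
\end{equation}
Here $S$ contains $S_O$, each component of $S$ meets $S_O$, and $\Psi_\Lambda(S)$ is the sum of the clusters incompatible with $S$. There are at most $C^n$ such sets of size $n$, and $|\Psi_\Lambda(S)|\le|S|$. So (\ref{expect}) converges exponentially and uniformly in $\Lambda$. Each term has a limit as $\Lambda\uparrow\mathbb Z^d$ that does not depend on the sequence.

Now let $O$ and $O'$ be at distance $D$. In (\ref{expect}) for $OO'$, $O$ and $O'$, the sets with more than $cD/\ell$ blocks contribute at most $C'e^{-cD/\ell}$. Each smaller set for $OO'$ splits into distant parts $S$ and $S'$, with weight $F^O(S)F^{O'}(S')$. The difference $\Psi_\Lambda(S)+\Psi_\Lambda(S')-\Psi_\Lambda(S\cup S')$ consists of clusters that reach both parts, and is at most $|S|e^{-cD/\ell}$ in modulus. This proves (\ref{cluster}). Thus all real points inside the domain (\ref{main}) are normal.

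To express this domain through the doping, expand $f=\sum_jf_jz^j$ in the annulus, at real $\beta=\bar\beta$. Cauchy's estimates give $|f_j|\le\lambda^{-d}z_0^{-j}$ and $|f_{-j}|\le\lambda^{-d}e^{-3j\beta U/4}$ for $j\ge0$. By (\ref{shift}), $\pm\delta=z\partial_zf$ and $T\kappa=(z\partial_z)^2f$. For $e^{-\beta U/2}\le z\le z_0/2$, each of $f-f_0$, $\pm\delta$ and $T\kappa$ therefore equals
\begin{equation}
f_1z+O\bigl(\lambda^{-d}(z^2+e^{-\beta U/4})\bigr).
\label{virial}
\end{equation}
At $z=e^{-\beta U/2}$, the bounds (\ref{lower}) and (\ref{upper}) show that $|f_0|\le C\lambda^{-d}e^{-\beta U/4}$. At a small fixed $z$, (\ref{lower}) then shows that $f_1\ge c\lambda^{-d}$ if $\beta U\ge C$. So there is a constant $z_1>0$ with
\begin{equation}
\pm\delta\ge\lambda^{-d}(cz-Ce^{-\beta U/4})\qquad(e^{-\beta U/2}\le z\le z_1).
\label{doping}
\end{equation}
Equations (\ref{virial}) and (\ref{doping}) give (\ref{kappa}).

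Since $\mu_+-\mu_-<U$, the two signs together cover the interval
$$\mu_-+T\ln(1/z_1)\le\mu\le\mu_+-T\ln(1/z_1).$$
By (\ref{doping}), $\delta\le-c\lambda^{-d}$ at its left end and $\delta\ge c\lambda^{-d}$ at its right end. The filling is monotone in $\mu$, so this proves (ii).

We finish (iii) with an argument that holds for all $t,U,T>0$. It is a bosonic counterpart of the strict convexity results of \cite{ginibre,gr}. The Dyson series of ${\rm Tr}\,e^{-\beta(H_\Lambda-\mu N)}$ in powers of $V$ has positive terms, and so defines a probability measure on histories. Call a site idle if no hop touches it. Condition on the set of idle sites and on the history elsewhere. The occupations of the idle sites are then independent, with weights $e^{-\beta[Un(n-1)/2-\mu n]}$ and variance $v(\mu)>0$. Hence ${\rm Var}\,N$ is at least $v(\mu)$ times the mean number of idle sites.

Let $V_x$ be the hopping on the bonds at $x$. The probability that $x$ is idle is the ratio of the partition functions without and with $V_x$. By the Peierls-Bogoliubov inequality it is at least $e^{\beta\langle V_x\rangle}$. Since $\sum_xV_x=2V\ge-4dtN$, Jensen's inequality gives
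\begin{equation}
\frac{\partial\rho_\Lambda}{\partial\mu}=\frac{\beta\,{\rm Var}\,N}{|\Lambda|}\ge\beta\,v(\mu)\,e^{-4d\beta t\rho_\Lambda}.
\label{idle}
\end{equation}
So $e^{4d\beta t\rho_\Lambda}$ increases by at least $4d\beta^2t\int v\,d\mu$ over any interval of $\mu$. This bound survives the thermodynamic limit, which completes the proof.

These results give the following phase diagram near a lobe. At $T=0$ the insulator ends exactly where one dressed particle or hole costs no energy. No bound state or first-order transition preempts this. The strong-coupling series of Freericks and Monien \cite{fm} therefore give the true phase boundary at small $t/U$.

For example, take the lower edge at $m=1$. A hole removes the vacuum energy $-4t^2/U$ from each of $2d$ bonds. It also hops along $2d(2d-1)$ two-step paths with amplitude $-2t^2/U$. Hence, as in \cite{fm},
\begin{equation}
\mu_-=2dt+4d(2d-3)\,t^2/U+O(t^3/U^2).
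\end{equation}
By (i), quantum fluctuations move this edge in favor of the insulator for $d=1$ and against it for $d\ge2$. This answers the question of \cite{ffu} for the edge studied there.

At fixed doping $|\delta|\le c$, statement (ii) shows that the system is normal at all positive temperatures with
\begin{equation}
Ct\,|\delta|^{2/d}\le T\le cU.
\label{Tc}
\end{equation}
Any transition below $cU$, whatever its order parameter, thus has $T_c\le Ct|\delta|^{2/d}$, uniformly in $U$. For large $U/t$ and small $\delta$, the window (\ref{Tc}) contains $t/2$ and extends far below it. Taking $O$ and $O'$ in (\ref{cluster}) to be bond operators $a_x^\dagger a_y$ excludes long-range bond order there. Hence the IESF transition of \cite{yu} does not occur in this regime. We have not evaluated the constants, so we do not assert (\ref{Tc}) at the particular couplings plotted in \cite{yu}. The bound (\ref{idle}) does apply at those couplings, and excludes incompressibility.

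We add a remark on traps, where $\mu$ is replaced by a site-dependent $\mu_x$. The response $\partial\langle n_x\rangle/\partial\mu_x$ is $\beta$ times the variance of the imaginary-time average of $n_x$. The idle-site argument gives
\begin{equation}
\frac{\partial\langle n_x\rangle}{\partial\mu_x}\ge\beta\,v(\mu_x)\exp\Bigl(-\beta t\sum_{y:\,|y-x|=1}\langle n_x+n_y\rangle\Bigr).
\end{equation}
So at $T>0$ there is no ring around the Mott plateau on which this local compressibility vanishes.

In conclusion, we have located the edges of the Mott lobes exactly at strong coupling. We have also shown that the doped insulator is a compressible normal fluid up to a fixed number of carriers per thermal volume, at arbitrarily low temperature. The exponent $2/d$ in (\ref{Tc}) is the one expected for the condensation of the carriers in $d\ge3$ \cite{fisher}. Our proof does not establish superfluidity below this scale, and it does not give the sharp constant in (\ref{Tc}).

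\end{document}
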